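\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\R}{\mathbb R}

\title[A short proof of the Amenta--Tolomeo dichotomy]{A short proof of the Amenta--Tolomeo dichotomy for Riesz transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amenta and Tolomeo showed that if the $L^p$-norms of the Riesz transforms on complete $d$-dimensional manifolds have no common bound, then the Riesz transform is unbounded on $L^p$ on some complete $(d+1)$-dimensional manifold.
We give a short proof of this theorem, and of the gluing result behind it, in which the analysis reduces to the spectral theorem and Fatou's lemma.
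The proof rests on the fact that the Riesz transform acts on an approximate eigenfunction almost as a multiple of the gradient, which is a local operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a complete Riemannian manifold; all our manifolds are smooth, connected and without boundary.
Write $L = L_M = -\Delta$ for its non-negative Laplace--Beltrami operator.
The Riesz transform $R = R_M = \nabla L^{-1/2}$ is a contraction from $L^2(M)$ to $L^2(M;TM)$.
Its $L^p$-norm, which may be infinite, is
\begin{equation*}
  R_p(M) := \sup\big\{ \norm{Rf}_{p} : f \in L^2(M) \cap L^p(M),\ f \perp \ker L,\ \norm{f}_p \le 1 \big\}.
\end{equation*}

\begin{Remark}\label{rmk:kernel}
  The kernel of $L$ consists of the square-integrable constants.
  So the condition $f \perp \ker L$ is empty if $M$ has infinite volume, and otherwise says that $f$ has mean zero.
  This agrees with the convention of \cite{AT19}.
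\end{Remark}

The study of $R_p(M)$ goes back to Strichartz \cite{S83}.
For $p > 2$ it can be infinite \cite{A17,CD99}.
For $p < 2$, Coulhon and Duong \cite{CD03} conjectured that it is bounded in terms of $p$ alone.
Motivated by this conjecture, Amenta and Tolomeo \cite{AT19} proved that finiteness on every manifold already forces uniformity in each dimension.

\begin{Theorem}[Amenta--Tolomeo]\label{thm:main}
  Let $d \ge 1$ and $1 < p < \infty$. At least one of the following holds:
  \begin{itemize}
  \item the supremum of $R_p(M)$ over all complete Riemannian manifolds $M$ of dimension $d$ is finite;
  \item $R_p(M) = \infty$ for some complete Riemannian manifold $M$ of dimension $d+1$.
  \end{itemize}
\end{Theorem}

They deduced it from a more precise statement, which we also prove in full.

\begin{Proposition}[Amenta--Tolomeo]\label{prop:construction}
  For any complete Riemannian manifolds $M_1, M_2, \ldots$ of dimension $d \ge 1$, there is a complete Riemannian manifold $M$ of dimension $d+1$ with
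  \begin{equation*}
    R_p(M) \ge R_p(M_n) \qquad \text{for all } n \ge 1 \text{ and } 1 < p < \infty.
  \end{equation*}
\end{Proposition}

In \cite{AT19} the manifold $M$ is glued from the cylinders $M_n \times \R$, and the inequality is obtained from two separate limits.
The first compares $M_n$ with $M_n \times \R$ through a joint functional calculus.
The second compares $M_n \times \R$ with $M$ by coupling Brownian motions and integrating the heat semigroups in time.
Both use the density of $\Delta(C_c^\infty)$ in $L^p$, which comes from Yau's Liouville theorem.

There is now a second route to Theorem \ref{thm:main}.
Chen, Jiang, Li and Li \cite{CJLL26} have proved the Coulhon--Duong conjecture, adapting an obstacle decomposition of Ouyang, Spector and Stockdale \cite{OSS26}.
This gives the first alternative for $p \le 2$, and the examples of \cite{A17} give the second for $p > 2$.
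That route yields more information about the alternatives, but it needs both the solution of the conjecture and the counterexamples, and it does not give Proposition \ref{prop:construction}.

Our proof compares $M_n$ with $M$ directly, by a single limit in $L^2$.
It uses no heat semigroup, probability, Liouville theorem or $L^p$ theory of the Laplacian, and the exponent $p$ enters only in a final application of Fatou's lemma.
From \cite{AT19} we keep the idea of gluing cylinders, in the variant suggested in a footnote there, and that of stretching a test function along the axis of a cylinder; the latter is in the spirit of de Leeuw's restriction theorem \cite{dL65}.
Building approximate eigenfunctions from slowly varying cutoffs is the classical method of Weyl sequences, and approximate intertwining of Laplacians is a standard tool in spectral convergence (see for example \cite{P06}).
What we add is the observation that these devices apply to the Riesz transform itself, through Lemma \ref{lem:eigen}, and then replace all of the analysis in \cite{AT19}.

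\section{Preliminary lemmas}

We use one standard fact: on a complete manifold, $-\Delta$ is essentially self-adjoint on $C_c^\infty$ \cite{S83}.
Thus $C_c^\infty$ is dense in the domain $D(L)$ for the graph norm.
Green's formula gives $\norm{\nabla u}_2 = \|L^{1/2}u\|_2$ for $u \in C_c^\infty$, and $R$ is by definition the contraction on $L^2$ that vanishes on $\ker L$ and satisfies
\begin{equation*}
  R L^{1/2} u = \nabla u \qquad (u \in C_c^\infty).
\end{equation*}

The first lemma describes $R$ on approximate eigenfunctions.
The second applies it to functions that are spread out along a cylinder.

\begin{Lemma}\label{lem:eigen}
  On a complete Riemannian manifold, for all $u \in C_c^\infty$ and $\mu > 0$,
  \begin{equation*}
    \|Ru - \mu^{-1/2}\nabla u\|_2 \le \|u - \mu^{-1} L u\|_2 .
  \end{equation*}
\end{Lemma}

\begin{proof}
  We have $Ru - \mu^{-1/2}\nabla u = R\big(1 - (L/\mu)^{1/2}\big)u$.
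  Since $R$ is a contraction and $|1 - \sqrt{s}| \le |1 - s|$ for $s \ge 0$, the spectral theorem gives the claim.
\end{proof}

Fix $\rho \in C_c^\infty(0,\infty)$ with $\rho \ge 0$ and $\norm{\rho}_2 = 1$, and put $\rho_k(t) := k^{-1/2}\rho(t/k)$ for $k \ge 1$.
Then
\begin{equation}\label{eqn:rho}
  \norm{\rho_k}_2 = 1, \qquad \norm{\rho_k'}_2 = O(k^{-1}), \qquad \norm{\rho_k''}_2 = O(k^{-2}).
\end{equation}
Suppose that an open subset of $M$ is identified isometrically with $N \times (0,\infty)$.
If $g$ is a function or vector field on $N$ and $\eta \in C_c^\infty(0,\infty)$, we write $g \otimes \eta$ for $(x,t) \mapsto g(x)\eta(t)$, extended by zero to $M$.

\begin{Lemma}\label{lem:transfer}
  Let $M$ and $N$ be complete Riemannian manifolds, with $N \times (0,\infty)$ isometric to an open subset of $M$.
  If $f \in L^2(N)$ and $f \perp \ker L_N$, then
  \begin{equation*}
    E_k f := R_M(f \otimes \rho_k) - (R_N f) \otimes \rho_k \longrightarrow 0 \quad \text{in } L^2(M;TM) \text{ as } k \to \infty.
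  \end{equation*}
\end{Lemma}

\begin{proof}
  Each $E_k$ is linear on $L^2(N)$ with norm at most $2$.
  Hence $q(f) := \limsup_k \norm{E_k f}_2$ is a continuous seminorm on $L^2(N)$.
  We must show that it vanishes on $(\ker L_N)^\perp$.

  Let $f \in C_c^\infty(N)$ and $\mu > 0$, and set $u = f \otimes \rho_k \in C_c^\infty(M)$.
  The metric is a product near the support of $u$, so
  \begin{gather*}
    u - \mu^{-1}L_M u = (f - \mu^{-1}L_N f) \otimes \rho_k + \mu^{-1} f \otimes \rho_k'', \\
    E_k f = (R_M u - \mu^{-1/2}\nabla u) - (R_N f - \mu^{-1/2}\nabla f) \otimes \rho_k + \mu^{-1/2}(f \otimes \rho_k')\,\partial_t .
  \end{gather*}
  Apply Lemma \ref{lem:eigen} on $M$ and on $N$ to the first two terms of $E_k f$, and let $k \to \infty$.
  By \eqref{eqn:rho} we obtain
  \begin{equation}\label{eqn:q}
    q(f) \le 2\,\|f - \mu^{-1}L_N f\|_2 .
  \end{equation}
  Both sides are continuous in the graph norm, so \eqref{eqn:q} holds for all $f \in D(L_N)$.

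  Now suppose that $f = \mathbf 1_{[a,b)}(L_N) f$ for some $0 < a < b < \infty$.
  Divide $[a,b)$ into $m$ intervals $I_j = [\mu_j, \mu_j + h)$ of length $h = (b-a)/m$.
  Then $f$ is the orthogonal sum of the functions $f_j = \mathbf 1_{I_j}(L_N) f \in D(L_N)$, and $\|f_j - \mu_j^{-1}L_N f_j\|_2 \le (h/a)\norm{f_j}_2$.
  By \eqref{eqn:q} and the Cauchy--Schwarz inequality,
  \begin{equation*}
    q(f) \le \sum_{j=1}^m q(f_j) \le \frac{2h}{a}\sum_{j=1}^m \norm{f_j}_2 \le \frac{2(b-a)}{a\sqrt{m}}\norm{f}_2 .
  \end{equation*}
  Letting $m \to \infty$ gives $q(f) = 0$.
  By the spectral theorem, such functions $f$ are dense in $(\ker L_N)^\perp$.
\end{proof}

\section{Proof of the main theorem}

We first construct the manifold $M$ of Proposition \ref{prop:construction}, as a connected sum of the cylinders $M_n \times \R$ arranged in a chain.

From $M_n \times \R$ remove the interiors of two disjoint closed coordinate balls lying in $M_n \times (-\infty,0)$, or of just one if $n = 1$.
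Call the result $P_n$; it is connected because $d + 1 \ge 2$.
Join $P_n$ to $P_{n+1}$ by a tube $S^d \times [0,3]$ for each $n$, using every boundary sphere once.
This gives a smooth connected manifold $M$ of dimension $d+1$.
By a partition of unity, choose a smooth metric on $M$ that agrees with the metric of $M_n \times \R$ on each $P_n$, and with the standard metric on the part $S^d \times [1,2]$ of each tube.
Then every $M_n \times (0,\infty)$ is isometric to an open subset of $M$.
In particular, $M$ has infinite volume.

If $M$ were incomplete, some geodesic $\gamma \colon [0,1) \to M$, necessarily of finite length, would eventually leave every compact set.
Crossing a tube takes length at least $1$, so $\gamma$ meets only finitely many tubes.
Their union is compact, so $\gamma$ eventually stays in a single $P_n$.
But $P_n$ is closed in the complete manifold $M_n \times \R$, so $\gamma(t)$ converges to a point of $P_n$ as $t \to 1$, a contradiction.
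Hence $M$ is complete.

It remains to compare the norms.
Fix $n$ and $p$, write $N = M_n$, and assume, as we may, that $R_p(M) < \infty$.
Let $f \in L^2(N) \cap L^p(N)$ with $f \perp \ker L_N$.
We undo the stretching in $\rho_k$ by setting
\begin{equation*}
  V_k(x,t) := k^{1/2}\,\big|R_M(f \otimes \rho_k)\big|(x,kt), \qquad (x,t) \in N \times (0,\infty).
\end{equation*}
A change of variables gives
\begin{equation*}
  \big\| V_k - |R_N f| \otimes \rho \big\|_{L^2(N \times (0,\infty))} \le \norm{E_k f}_2 .
\end{equation*}
By Lemma \ref{lem:transfer}, a subsequence of $(V_k)$ therefore converges to $|R_N f| \otimes \rho$ almost everywhere.
Since $M$ has infinite volume, the $L^p$ bound for $R_M$ applies to $f \otimes \rho_k$ (Remark \ref{rmk:kernel}), and the same change of variables gives
\begin{align*}
  \norm{V_k}_p &\le k^{\frac12 - \frac1p}\norm{R_M(f \otimes \rho_k)}_p \\
  &\le k^{\frac12 - \frac1p} R_p(M) \norm{f}_p \norm{\rho_k}_p
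  = R_p(M)\norm{f}_p\norm{\rho}_p .
\end{align*}
Fatou's lemma now yields
\begin{equation*}
  \norm{R_N f}_p \norm{\rho}_p \le R_p(M) \norm{f}_p \norm{\rho}_p .
\end{equation*}
Thus $R_p(M_n) \le R_p(M)$.
As $M$ does not depend on $n$ or $p$, Proposition \ref{prop:construction} is proved.

Finally, if the first alternative of Theorem \ref{thm:main} fails, choose complete $d$-dimensional manifolds $M_n$ with $R_p(M_n) \ge n$.
The resulting manifold $M$ has $R_p(M) = \infty$, which is the second alternative. \qed

\footnotesize

\begin{thebibliography}{9}

\bibitem{A17}
Amenta, \emph{New Riemannian manifolds with $L^p$-unbounded Riesz transform for $p>2$}, arXiv:1707.09781.

\bibitem{AT19}
Amenta and Tolomeo, \emph{A dichotomy concerning uniform boundedness of Riesz transforms on Riemannian manifolds}, Proc. Amer. Math. Soc. \textbf{147} (2019), 4797--4803; arXiv:1808.06383.

\bibitem{CJLL26}
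Chen, Jiang, Li and Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{CD99}
Coulhon and Duong, \emph{Riesz transforms for $1 \le p \le 2$}, Trans. Amer. Math. Soc. \textbf{351} (1999), 1151--1169.

\bibitem{CD03}
Coulhon and Duong, \emph{Riesz transform and related inequalities on noncompact Riemannian manifolds}, Comm. Pure Appl. Math. \textbf{56} (2003), 1728--1751.

\bibitem{dL65}
de Leeuw, \emph{On $L_p$ multipliers}, Ann. of Math. (2) \textbf{81} (1965), 364--379.

\bibitem{OSS26}
Ouyang, Spector and Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$}, preprint, 2026.

\bibitem{P06}
Post, \emph{Spectral convergence of non-compact quasi-one-dimensional spaces}, arXiv:math-ph/0512081.

\bibitem{S83}
Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. \textbf{52} (1983), 48--79.

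\end{thebibliography}

\end{document}
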